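\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\reldist}{\mathsf{rel}\text{-}\mathsf{dist}}
\newcommand{\SAMP}{\mathrm{Samp}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{A super-polylogarithmic lower bound for\\ relative-error halfspace testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relative-error tester has membership queries to a function $f:\zo^n\to\zo$ and uniform samples from $f^{-1}(1)$, and its error is measured as a fraction of $|f^{-1}(1)|$. Halfspaces are testable with constantly many queries in the standard model, but their complexity in the relative-error model is poorly understood: the best known lower bound is $\tilde\Omega(\log n)$.

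We prove that every adaptive, two-sided relative-error tester for halfspaces makes
\[
2^{\Omega((\log n/\log\log n)^{1/3})}
\]
oracle calls. In particular, no polylogarithmic tester exists. The bound holds even for monotone functions with quasi-polynomially many satisfying assignments. For functions of that sparsity we also give a tester that makes $2^{O(\sqrt{\log n\log\log n})}$ calls. Thus the complexity of testing sparse halfspaces is $2^{(\log n)^{\Theta(1)}}$, which is neither polylogarithmic nor polynomial in $n$.
\end{abstract}

\section{Introduction}

Halfspaces are among the most studied classes in property testing. Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS10} showed that $\poly(1/\eps)$ queries suffice to test them in the standard model, whatever the dimension. That guarantee says nothing about a function with few satisfying assignments, which is always close to the constant-$0$ halfspace. The \emph{relative-error} model of Chen, De, Huang, Li, Nadimpalli, Servedio and Yang \cite{CDH25} addresses such functions. It measures distance at the scale of $|f^{-1}(1)|$ and lets the tester draw random satisfying assignments.

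\medskip\noindent\textbf{Motivation.}
Besides studying monotonicity, \cite{CDH25} asked about the relative-error testability of three classes: juntas, DNF formulas and halfspaces. Efficient testers are now known for juntas \cite{CPPS25b} and DNFs \cite{CPPS26}, and the bounds for monotonicity nearly match \cite{CCC25}. For halfspaces an exponential gap remains. Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDH26a} proved an $\tilde\Omega(\log n)$ lower bound, while learning gives a $\poly(n/\eps)$ upper bound \cite{DDS15,CDH25}. It has been consistent with these results that relative error costs only a polylogarithmic factor. We show that it costs much more.

\subsection{Our results}

Our main result is the following.

\begin{theorem}[Adaptive lower bound]\label{thm:lower}
Every two-sided, adaptive $\frac1{10}$-relative-error tester for halfspaces over $\zo^n$ makes
$2^{\Omega((\log n/\log\log n)^{1/3})}$
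oracle calls. This holds even under the promise that $f$ is monotone and $N/2\le|f^{-1}(1)|\le N$, for a known $N=2^{O((\log n)^{4/3})}$.
\end{theorem}

One might expect such a bound to be a step towards $n^{\Omega(1)}$. For sparse functions it is not.

\begin{theorem}[Testing algorithm]\label{thm:upper}
There is an adaptive algorithm that is given $n,N\ge2$ and $\eps\in(0,1/2)$ and, with probability at least $2/3$, accepts if $f$ is a halfspace with $|f^{-1}(1)|\le N$ and rejects if $f$ has relative distance more than $\eps$ from every halfspace. It makes
\[
R^{O(1)}\cdot2^{O(\sqrt{\log n\,\log R})}
\]
oracle calls, where $R=\Theta((\log N)(\log n)/\eps)$.
\end{theorem}

For constant $\eps$ this is $n^{o(1)}$ whenever $\log N=n^{o(1)}$. The two theorems together give:

\begin{corollary}
Fix a constant $C\ge2$. The number of oracle calls needed for $\frac1{10}$-relative-error halfspace testing of functions with at most $2^{(\log n)^C}$ satisfying assignments is between
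\[
2^{\Omega((\log n/\log\log n)^{1/3})}\qquad\text{and}\qquad 2^{O(\sqrt{\log n\log\log n})}.
\]
\end{corollary}

\subsection{Technical overview}

Both results come from one observation. Suppose that the coordinates are divided into large \emph{types}, and that $f(x)$ depends only on the \emph{profile} of $x$, which is the number of ones it has in each type. A tester can evaluate $f$ on any profile by recombining the ones of its samples. But the distance from $f$ to a halfspace also depends on how many points have each profile, and hence on the sizes of the types. The tester may be unable to see these sizes.

\paragraph{Lower bound.}
We build a knapsack constraint with $\Theta(s)$ types in which almost all satisfying assignments have one of a few \emph{top} profiles. Different top profiles use disjoint pairs of types. We can therefore enlarge one type of a pair and shrink the other without visibly changing the samples.

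In a no-function we do this for a hidden random half of the pairs. Certain profiles just inside the knapsack, namely those that spread their ones over many enlarged types, now contain a huge number of points. We delete these profiles. A tester must guess $\Omega(s)$ hidden bits to hit one, so it does not notice. Yet no halfspace can accept most top points and omit the deleted ones, because top points can be rearranged into deleted points and points from large profiles just outside the knapsack.

The difficulty is that the top profiles must be isolated, so that samples reveal nothing, and must still force the deleted profiles into every approximating halfspace. We obtain isolation from strict convexity, and the forcing from a parity obstruction. The weights are $\Theta(s^2)$, and each unit of weight multiplies the size of a type by $2^{\Theta(s\log s)}$. This gives $\log n=\Theta(s^3\log s)$.

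\paragraph{Upper bound.}
The tester sorts coordinates into types, checks that swapping coordinates of one type rarely matters, and learns a halfspace over profiles. It must then check that this halfspace has few points outside $f^{-1}(1)$, and for this it needs the type sizes. These are determined by the probabilities with which individual coordinates are $1$ in a sample. Two such probabilities can be compared using $2^{O(\kappa)}$ samples if they are within a factor $2^\kappa$ of each other. This leaves about $(\log n)/\kappa$ unknown numbers, and the tester tries all their values. Balancing the two costs gives Theorem~\ref{thm:upper}.

\subsection{Related work}

The closest work is \cite{CDH26a}. It shows that a tester must draw $\Omega(\log n/\log\log n)$ samples or make $n^{0.01}$ non-adaptive queries, which implies the $\tilde\Omega(\log n)$ adaptive bound. Its yes-functions are Hamming balls, and its argument rests on the center being undetermined by so few samples. Our tester is told the center and the type of every sampled coordinate. The same authors gave sublinear relative-error testers for halfspaces under the Gaussian distribution \cite{CDH26b}. Relative-error testers for conjunctions and decision lists, two subclasses of halfspaces, appear in \cite{CPPS25a}.

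Several ingredients are borrowed. Refuting halfspaces by tuples with equal sums is classical \cite{Elg61}, and \cite{CDH26a} uses it with four points. The convexity step is the one in Behrend's construction \cite{Beh46}. Hiding the relevant coordinates at random, so that useful queries must come from samples, is familiar from distribution-free lower bounds \cite{GS09}. The algorithm follows the implicit learning paradigm \cite{DLM07}, learns by cutting planes as in \cite{MT94}, and estimates probabilities through pairwise ratios in the spirit of \cite{CRS15}.

\subsection{Future work}

Two questions remain open. First, we do not determine the exponent between $1/3$ and $1/2$ for sparse functions. Second, Theorem~\ref{thm:lower} extends to much denser functions (Remark~\ref{rem:dense}), but Theorem~\ref{thm:upper} gives only a polynomial bound when $\log N=n^{\Omega(1)}$. Is there an $n^{o(1)}$ tester for all halfspaces?

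\section{Preliminaries}

We identify $x\in\zo^n$ with its set of ones. A \emph{halfspace} is a function $\mathbf 1[w\cdot x\le\theta]$. We say that a function \emph{accepts} the points where it is $1$.

\begin{definition}[\cite{CDH25}]
Let $\reldist(f,g)=|f^{-1}(1)\triangle g^{-1}(1)|/|f^{-1}(1)|$. Call $f$ \emph{$\eps$-far} if $\reldist(f,g)>\eps$ for every halfspace $g$. An \emph{$\eps$-relative-error tester} has an oracle $\MQ(f)$ that evaluates $f$ and an oracle $\SAMP(f)$ that returns independent uniform elements of $f^{-1}(1)$. It must accept halfspaces and reject $\eps$-far functions, each with probability at least $2/3$.
\end{definition}

We assume throughout that $f$ is not identically $0$. The next fact follows by adding up the values of the linear form.

\begin{fact}\label{fact:sum}
If $x^1+\dots+x^k=y^1+\dots+y^k$ and a halfspace accepts every $x^i$, then it accepts some $y^i$.
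\end{fact}

The algorithm uses three standard facts; see \cite[Chapters 1 and 10]{Mat02}.

\begin{fact}\label{fact:tools}
\begin{enumerate}
\item[(a)] Given $m\ge2$ independent draws from a distribution on $\mathbb R$, with probability at least $0.99$ every interval containing no draw has probability $O((\log m)/m)$.
\item[(b)] Halfspaces define at most $(|D|+1)^{d+1}$ functions on a finite set $D\subset\mathbb R^d$.
\item[(c)] Every nonempty finite $\mathcal V\subset\mathbb R^d$ has a \emph{centerpoint} in its convex hull. Every open or closed halfspace containing the centerpoint contains at least $|\mathcal V|/(d+1)$ points of $\mathcal V$.
\end{enumerate}
\end{fact}

\section{A two-sided adaptive lower bound}

In this section we prove Theorem~\ref{thm:lower}. We make no attempt to optimize constants. For an integer $s$, put
\begin{gather*}
r=2s-1,\qquad K=25s,\qquad M=5sK,\qquad \theta=4sM+1,\\
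V=2^{105},\qquad U=V^{10},\qquad X=r!\,V^{19s}.
\end{gather*}
Let $s$ be the largest integer with $4KX^{3M+1}\le\sqrt n$. Since $M=\Theta(s^2)$ and $\log X=\Theta(s\log s)$,
\[
s=\Theta\big((\log n/\log\log n)^{1/3}\big).
\]
We assume that $n$, and hence $s$, is sufficiently large.

\subsection{A knapsack with few tight solutions}

A \emph{level} is an integer $c\in\{\pm1,\dots,\pm K\}$. Each level has an \emph{ordinary} type $S_c$ and a \emph{key} type $B_c$, with weights
\[
w_{S_c}=2M+2c,\qquad w_{B_c}=2M+1-2rc.
\]
All weights lie in $[M,3M]$. A \emph{profile} is a vector $a=(a_t)$ of nonnegative integers indexed by the $4K$ types, viewed as a multiset of \emph{items}. Write $w(a)=\sum_tw_ta_t$ and $a!=\prod_ta_t!$.

A profile with $w(a)\le\theta$ has at most $4s$ items, so there are at most $\binom{4K+4s}{4s}\le2^{104s}$ such profiles. It also has at most $2s$ ordinary items, because $(2s+1)(2M-2K)>\theta$.

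The \emph{top profile} $p_c$ consists of one item of type $B_c$ and $r$ items of type $S_c$. Its weight is $2M(r+1)+1=\theta$. Let
\[
\mathcal P=\{a:w(a)<\theta\}\ \cup\ \{p_c:c\text{ a level}\}.
\]
Let $b(a)$ be the number of keys in $a$, and let $v(a)=\sum_cc^2(a_{S_c}-ra_{B_c})$. Both are linear in $a$.

\begin{claim}\label{cl:ties}
If $w(a)=\theta$, then $b(a)\ge1$. If also $b(a)=1$, then $v(a)\ge0$, with equality exactly when $a$ is a top profile.
\end{claim}
\begin{proof}
Ordinary weights are even and $\theta$ is odd, so $b(a)\ge1$. Suppose that $a$ has one key, of level $c$, and $j\le2s$ ordinary items, of levels $c_1,\dots,c_j$. Then $w(a)=\theta$ says that
\[
M(j-r)+\Big(\sum_ic_i-rc\Big)=0.
\]
The second term has absolute value at most $4sK<M$. Hence $j=r$ and $\sum_ic_i=rc$. Therefore $v(a)=\sum_ic_i^2-rc^2=\sum_i(c_i-c)^2$.
\end{proof}

\subsection{Distributions $\Dyes$ and $\Dno$}

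Fix $H\subseteq[K]$. Call level $c$, and its two types, \emph{marked} if $|c|\in H$. The \emph{size} of type $t$ is
\[
n_t=\begin{cases}
X^{w_t}\,U&\text{if $t$ is marked and ordinary},\\
X^{w_t}\,U^{-r}&\text{if $t$ is a marked key type},\\
X^{w_t}&\text{if $t$ is unmarked}.
\end{cases}
\]
Since $U^r$ divides $X^2$, these are integers between $X$ and $X^{3M+1}$. Their sum is at most $\sqrt n$.

Let $e(a)$ and $k(a)$ be the numbers of marked ordinary items and marked keys in $a$. The set of \emph{deleted} profiles is
\[
Z_H=\big\{a:\ w(a)=\theta-1\ \text{ and }\ U^{e(a)}/a!\ge V^{18s}\big\}.
\]
The random function $f_H$ is drawn as follows.
\begin{enumerate}
\item Choose uniformly random disjoint subsets of $[n]$, one of size $n_t$ for each type $t$. We call this the \emph{labeling}. The remaining coordinates are \emph{dead}.
\item Set $f_H(x)=1$ if and only if $x$ contains no dead coordinate and the profile of $x$ lies in $\mathcal P\setminus Z_H$.
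\end{enumerate}
The distribution $\Dyes$ is that of $f_\emptyset$. The distribution $\Dno$ is that of $f_H$ for a uniformly random $H\subseteq[K]$.

Removing an element from a satisfying assignment lowers its weight by at least $M$, and so gives another satisfying assignment. Hence every $f_H$ is monotone once all variables are complemented. This operation preserves halfspaces and distances.

Let $C_a$ be the set of points with no dead coordinate and with profile $a$. If $a$ has at most $4s$ items, then
\begin{equation}\label{eq:count}
|C_a|=\prod_t\binom{n_t}{a_t}=\big(1-O(s^2/X)\big)\cdot\frac{X^{w(a)}\,U^{e(a)-rk(a)}}{a!},
\end{equation}
where the first factor on the right is at most $1$. Put $T=X^\theta/r!$.

\begin{claim}\label{cl:mass}
For every $H$ and every level $c$, we have $|C_{p_c}|=(1-O(s^2/X))\,T$. At most $2^{-s}T$ satisfying assignments of $f_H$ have a profile that is not top.
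\end{claim}
\begin{proof}
We have $e(p_c)=rk(p_c)$ whether or not $c$ is marked, so the first statement follows from \eqref{eq:count}. If $w(a)=\theta-1$ and $a\notin Z_H$, then $|C_a|\le X^{\theta-1}V^{18s}=TV^{-s}$. If $w(a)\le\theta-2$, then $|C_a|\le X^{\theta-2}U^{2s}\le TV^{-s}$. Summing over at most $2^{104s}$ profiles gives the second statement.
\end{proof}

Thus $|f_H^{-1}(1)|=(1\pm o(1))\,2KT$, and the sparsity promise of Theorem~\ref{thm:lower} holds with $N=3KT\le n^{O(s)}$. We next check that the two distributions lie on the correct sides.

\begin{lemma}\label{lem:yes}
Every function in the support of $\Dyes$ is a halfspace.
\end{lemma}
\begin{proof}
Note that $Z_\emptyset$ is empty. For a sufficiently small $\xi>0$, consider the constraint
\[
w(a)+\xi\,(b(a)-1)+\xi^2v(a)\le\theta
\]
on the finitely many profiles that occur in $\zo^n$. It holds if $w(a)<\theta$ and fails if $w(a)>\theta$. If $w(a)=\theta$, then by Claim~\ref{cl:ties} it holds exactly for the top profiles. The constraint is linear in $x$ with positive coefficients, and we give the dead coordinates weight $2\theta$.
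\end{proof}

\begin{lemma}\label{lem:no}
If $|H|\ge0.45K$, then $f_H$ is $\frac1{10}$-far for every labeling.
\end{lemma}
\begin{proof}
Suppose that a halfspace $g$ has $\reldist(f_H,g)\le1/10$, so that it disagrees with $f_H$ on at most $(1+o(1))KT/5$ points. Call level $c$ \emph{bad} if $g$ rejects more than half of $C_{p_c}$. By Claim~\ref{cl:mass}, at most $0.41K$ levels are bad. Hence there is a set $J\subseteq H$ of size $0.04K=s$ such that no level in $\pm J$ is bad.

We define $s+1$ profiles that $f_H$ rejects.
\begin{itemize}
\item The profile $q$ has one item of type $S_c$ for each $c\in\pm J$. Then $w(q)=4sM=\theta-1$, $e(q)=2s$ and $q!=1$, so $q\in Z_H$. By \eqref{eq:count},
\[
|C_q|\ge\tfrac12X^{\theta-1}V^{20s}=\tfrac12TV^s.
\]
\item For $c\in J$, the profile $o_c$ has one item of each of the types $B_c,B_{-c}$, and $s-1$ items of each of the types $S_c,S_{-c}$. Then $w(o_c)=4sM+2=\theta+1$, so $o_c\notin\mathcal P$. Also $e(o_c)-rk(o_c)=-2s$ and $o_c!\le r!$. By \eqref{eq:count},
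\[
|C_{o_c}|\ge\tfrac12TXV^{-20s}=\tfrac12T\,r!\,V^{-s}\ge\tfrac12TV^s.
\]
\end{itemize}
Since $g$ makes at most $KT$ errors, it accepts at most a $2KV^{-s}$ fraction of each of these sets.

Draw independent uniform points $x^c\in C_{p_c}$ for $c\in\pm J$, and put the $r$ ordinary coordinates of each in random order. For $i\in[s]$, let $y^i$ consist of the $i$-th ordinary coordinate of every $x^c$. For $c\in J$, let $z^c$ consist of all the remaining coordinates of $x^c$ and $x^{-c}$. Each $y^i$ is uniform in $C_q$. Each $z^c$ is uniform in $C_{o_c}$, since $r-s=s-1$. Moreover,
\[
\sum_{c\in\pm J}x^c=\sum_{i\in[s]}y^i+\sum_{c\in J}z^c,
\]
with $2s$ points on each side.

With probability at least $2^{-2s}$, the halfspace $g$ accepts all the $x^c$. By Fact~\ref{fact:sum} it then accepts a point on the right. But by a union bound it does so with probability at most $2s\cdot2KV^{-s}<2^{-2s}$, a contradiction.
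\end{proof}

A uniform $H$ has $|H|\ge0.45K$ with probability $1-o(1)$. By Yao's principle, Theorem~\ref{thm:lower} therefore follows from the next lemma. There is no loss in having the algorithm draw all its samples first.

\begin{lemma}\label{lem:indist}
Let $Q=\lfloor e^{s/(100U)}\rfloor=2^{\Omega(s)}$. For every deterministic algorithm that draws $Q$ samples and then makes $Q$ adaptive queries, the acceptance probabilities under $\Dyes$ and $\Dno$ differ by $o(1)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:indist}}

We first show that deleted profiles are hard to guess.

\begin{claim}\label{cl:needle}
For every fixed profile $a$ and a uniform $H\subseteq[K]$, we have $\Pr[a\in Z_H]\le e^{-0.06s/U}$.
\end{claim}
\begin{proof}
We may assume that $a\in Z_H$ for some $H$. Then $a$ has at most $2s$ ordinary items. Membership in $Z_H$ requires $U^{e(a)}\ge U^{1.8s}a!$, and hence
\[
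e(a)\ge1.8s\qquad\text{and}\qquad a!\le U^{0.2s}.
\]
Since $j!\ge(j/3)^j$, the types with $a_t\ge3U$ hold at most $0.2s$ items in total. So membership requires at least $1.6s$ marked items among the other ordinary types.

The number of those marked items has the form $\sum_{c\in[K]}m_c\mathbf 1[c\in H]$, where the $m_c$ depend only on $a$ and satisfy $m_c\le6U$ and $\sum_cm_c\le2s$. Its mean is at most $s$. Hoeffding's inequality bounds the probability by $\exp(-2(0.6s)^2/(12Us))=e^{-0.06s/U}$.
\end{proof}

Give the algorithm, for free, the type of every coordinate that appears in a sample. Call these coordinates \emph{seen}, and let $\sigma$ denote the samples together with these types. We compare the real experiment with an \emph{ideal} one that does not involve $H$.
\begin{itemize}
\item Choose $Q$ independent uniform levels $c_1,\dots,c_Q$ and a uniform sequence of $2sQ$ distinct coordinates. The $i$-th sample is the $i$-th block of $2s$ coordinates, with the first given type $B_{c_i}$ and the rest type $S_{c_i}$.
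\item Answer a query with $1$ if and only if all its ones are seen and its profile is in $\mathcal P$.
\end{itemize}

\paragraph{Samples.}
Fix $H$. By Claim~\ref{cl:mass}, a real sample is within total variation distance $O(2^{-s})$ of a uniform point of $C_{p_c}$ for a uniform level $c$. Every type has size at least $X$, so $Q$ such points are pairwise disjoint except with probability $O(Q^2s^2/X)$. Given their levels and that they are disjoint, they have the ideal distribution, because the labeling is invariant under permutations of $[n]$. So we can couple the real and ideal $\sigma$ to be equal except with probability $O(Q2^{-s}+Q^2s^2/X)=o(1)$.

\paragraph{Queries.}
Condition on $H$ and on the real $\sigma$. The number of satisfying assignments does not depend on the labeling, and whether a sampled point is satisfying depends only on the revealed types. So the labeling is uniform among those consistent with $\sigma$. In particular, any fixed unseen coordinate is dead with probability at least $1-2/\sqrt n$.

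Let $y^1,\dots,y^Q$ be the queries of the ideal run. They are functions of $\sigma$ alone. A real run with the same $\sigma$ is identical to the ideal run unless some $y^j$ gets a different answer. This can happen in only two ways.
\begin{enumerate}
\item The point $y^j$ contains an unseen coordinate, and the first such coordinate is not dead. Summed over $j$, this has probability at most $2Q/\sqrt n=o(1)$.
\item All ones of $y^j$ are seen, and its profile lies in $Z_H$. This is impossible when $H=\emptyset$. For uniform $H$, the ideal $\sigma$ is independent of $H$, so Claim~\ref{cl:needle} bounds the total probability by $Qe^{-0.06s/U}=o(1)$.
\end{enumerate}
Under both $\Dyes$ and $\Dno$, the acceptance probability is therefore within $o(1)$ of that in the ideal experiment. This proves Lemma~\ref{lem:indist} and Theorem~\ref{thm:lower}.\qed

\begin{remark}\label{rem:dense}
The same bound holds at sparsity $\Theta(N)$ for every $N$ between $2^{C(\log n)^{4/3}}$ and $2^{n-\sqrt n}$, where $C$ is a large constant. Apply the construction to $\lceil\sqrt n\rceil$ of the variables, and make each other variable either dead or irrelevant. Each irrelevant variable doubles the sparsity. The oracles can be simulated, and farness is preserved because restrictions of halfspaces are halfspaces.
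\end{remark}

\section{An algorithm for testing sparse halfspaces}

In this section we prove Theorem~\ref{thm:upper}. The notation is independent of the previous section. Let $r=\lceil\log_2N\rceil$, $\Lambda=\lceil\ln n\rceil$ and $R=C_0r\Lambda/\eps$, where $C_0$ is a sufficiently large constant. Constants in $O(\cdot)$ do not depend on $C_0$. Put
\begin{gather*}
\beta=R^{-4},\qquad\lambda=\frac{e^{-\sqrt{\Lambda\ln R}}}{2R},\qquad\delta=\lambda R^{-10},\qquad\gamma=\delta^3,\\
m=\lceil R^6/\gamma^2\rceil,\qquad\zeta=\frac1{Rrm},\qquad\eta=\delta\zeta.
\end{gather*}
Then $\Lambda^*:=\ln(2n/\zeta)\le\Lambda+O(\ln(1/\lambda))$ is at most $R$. Let
\[
L=\lceil2R/\beta\rceil,\qquad J=\Big\lceil\frac{\Lambda^*}{\ln(1/(2\lambda))}\Big\rceil=O\big(1+\sqrt{\Lambda/\ln R}\big).
\]
Our algorithm makes $\poly(1/\eta)\cdot R^{O(J)}$ oracle calls, which is the bound in the theorem. We write $A=f^{-1}(1)$ and $p_i=\Pr_{x\sim A}[x_i=1]$.

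\subsection{Preprocessing}\label{sec:pre}

Use $O(\Lambda/\eta^2)$ samples to estimate every $p_i$ to within $\eta$, with probability $0.99$. Complement variables so that all estimates are at most $1/2$. Let $F$ be the set of coordinates whose estimate is at least $2\eta$, and call the other coordinates \emph{items}. Reject if $|F|>r/\eta$. Draw $\lceil100/\eps\rceil$ more samples. From here on, reject whenever a sample contains more than $r$ items, and answer $0$ to any query that contains more than $r$ items.

Let $f$ be a halfspace with $|A|\le N$. If its negative-weight variables are complemented, then $A$ is closed under subsets, so each of its points has at most $r$ ones. Hence $\sum_i\min(p_i,1-p_i)\le r$, which gives $|F|\le r/\eta$. An item has $p_i<1/2$ and therefore has positive weight. So every point of $A$ has at most $r$ items. Thus $f$ is neither rejected nor altered.

Let $f$ be $\eps$-far. If more than an $\eps/10$ fraction of $A$ has more than $r$ items, we reject with probability at least $0.99$. Otherwise, deleting those points leaves an $\eps/2$-far function, and the rest of the algorithm accepts $f$ no more often than it accepts that function.

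We may therefore assume that \emph{every point of $A$ has at most $r$ items, every item has $p_i\le4\eta$, and $f$ is either a halfspace or $\eps/2$-far.}

\subsection{Types and swaps}\label{sec:types}

Draw $m$ samples, and call the items in them \emph{spent}. For each of these samples $x$ and each item $i\in x$, call $x\setminus\{i\}$ a \emph{context}. The \emph{type} of an unspent item $i$ is the number of contexts $C$ with $f(C\cup\{i\})=1$. It can be computed with at most $rm$ queries.

Let $T_t$ be the set of unspent items of type $t$ with $p_i>0$. Let $\mu_t=\sum_{i\in T_t}p_i$, and let $\rho_t$ be the distribution $\rho_t(i)=p_i/\mu_t$ on $T_t$. We ignore empty types. Note that $\sum_t\mu_t\le r$.

Write $x^{ii'}$ for $x$ with coordinates $i$ and $i'$ exchanged, and let
\[
c_{ii'}=\Pr_{x\sim A}\big[i\in x\text{ and }x^{ii'}\in A\big].
\]
The exchange is an involution, so $c_{ii'}=c_{i'i}\le\min(p_i,p_{i'})$. Equality holds if $f$ is a halfspace, since $w_{i'}\le w_i$ implies $c_{ii'}=p_i$. The \emph{swap probability} from type $t$ to type $t'$ is
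\[
\alpha_{tt'}=\E_{i\sim\rho_t,\ i'\sim\rho_{t'}}\big[c_{ii'}/p_i\big].
\]
Equivalently, it is the probability that $x^{ii'}\in A$, where $(x,i)$ is uniform among the pairs with $x\in A$ and $i\in x\cap T_t$, and $i'\sim\rho_{t'}$. To draw such a pair, take a sample and a uniform $u\in[r]$, and retry unless the sample has a $u$-th item and that item has type $t$. Each trial succeeds with probability $\mu_t/r$.

With $\poly(1/\eta)$ oracle calls we can thus obtain the following estimates, all accurate with probability $0.99$.
\begin{itemize}
\item An estimate $\hat\mu_t$ of each $\mu_t$, to within $\beta\zeta$.
\item An estimate $\hat\alpha_{tt'}$ of $\alpha_{tt'}$, to within $\gamma/2$, whenever $\hat\mu_t,\hat\mu_{t'}\ge\zeta$. We say that $t$ is \emph{kept} if $\hat\mu_t\ge\zeta$ and $\hat\alpha_{tt}\ge1-\gamma$.
\item An estimate $\hat\mu_\bot$, to within $\eps/200$, of the sum $\mu_\bot$ of $p_i$ over all items outside the kept types, including spent items.
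\end{itemize}
We assume below that they are accurate. Rejection sampling is cut off after $\poly(1/\eta)$ trials, which changes the probabilities negligibly. The next claim shows that within a kept type almost all the $p_i$ are nearly equal.

\begin{claim}\label{cl:deg}
For every kept type $t$ there is a number $d_t\in[\zeta/(2n),1]$ with the following properties.
\begin{enumerate}
\item[(a)] The set $S_t=\{i\in T_t:|\ln(p_i/d_t)|\le\delta\}$ has $\rho_t(S_t)\ge1-\delta$.
\item[(b)] If $t,t'$ are kept and $\hat\alpha_{tt'},\hat\alpha_{t't}\ge\lambda$, then $d_{t'}/d_t=e^{\pm O(\beta)}\,\hat\alpha_{tt'}/\hat\alpha_{t't}$.
\item[(c)] If $t,t'$ are kept and $f$ is a halfspace, then $\hat\alpha_{tt'}\ge\min(1,d_{t'}/d_t)-5\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $d_t$ be a median of $p_i$ under $\rho_t$. For independent $i,i'\sim\rho_t$,
\[
\E\big[\max(0,1-p_{i'}/p_i)\big]\le1-\alpha_{tt}\le2\delta^3.
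\]
If $p_i>e^\delta d_t$, or $p_i<e^{-\delta}d_t$, had probability more than $\delta/2$, the left side would be at least $(\delta/4)(1-e^{-\delta})\ge\delta^2/8$. This proves (a). It follows that $(1-\delta)\mu_t\le ne^\delta d_t$, which gives $d_t\ge\zeta/(2n)$.

Now let $i\sim\rho_t$ and $i'\sim\rho_{t'}$. Except with probability $2\delta$, we have $p_{i'}/p_i=e^{\pm2\delta}d_{t'}/d_t$. Since $c_{ii'}$ is symmetric and $c_{ii'}/p_i\le1$,
\[
\alpha_{tt'}\le e^{2\delta}(d_{t'}/d_t)\,\alpha_{t't}+2\delta.
\]
The same holds with $t$ and $t'$ exchanged, and (b) follows because $\delta/\lambda\le\beta$. For a halfspace, $c_{ii'}/p_i=\min(1,p_{i'}/p_i)$, which gives (c).
\end{proof}

\subsection{The algorithm}

\paragraph{Classes and groups.}
A \emph{$\tau$-partition} is a partition of the kept types such that $\hat\alpha_{tt'}\ge\tau$ whenever $t$ and $t'$ lie in the same part. The algorithm uses a $(1-\beta)$-partition into at most $L$ \emph{classes}, and a $\lambda$-partition into at most $J$ \emph{groups}.

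For a class $k$, let $S_k=\bigcup_{t\in k}S_t$, and let $\rho_k$ be the distribution proportional to $p_i$ on $\bigcup_{t\in k}T_t$. Claim~\ref{cl:deg}(a,b) gives
\begin{equation}\label{eq:class}
\rho_k(S_k)\ge1-\delta,\qquad\rho_k(i)=\frac{e^{\pm O(\beta)}}{|S_k|}\ \ (i\in S_k),\qquad|S_k|=e^{\pm O(\delta)}\sum_{t\in k}\frac{\mu_t}{d_t}.
\end{equation}
Since $p_i\le4\eta$ and $\mu_t\ge\zeta/2$, we also have $\rho_k(i)\le8\delta$ for every $i$, and $|S_k|\ge1/(10\delta)\ge r^2/\beta$.

\paragraph{Guesses.}
Fix one type $t_0$ in each group. A \emph{guess} assigns to each such $t_0$ a value $\hat d_{t_0}\in\{e^{-j\beta}:j=0,1,\dots,\lceil\Lambda^*/\beta\rceil\}$. For $t$ in the group of $t_0$, and for each class $k$, it determines
\[
\hat d_t=\hat d_{t_0}\,\frac{\hat\alpha_{t_0t}}{\hat\alpha_{tt_0}},\qquad\hat n_k=\sum_{t\in k}\frac{\hat\mu_t}{\hat d_t}.
\]
There are $R^{O(J)}$ guesses. By Claim~\ref{cl:deg}(b) and \eqref{eq:class}, some guess has $\hat n_k=e^{\pm O(\beta)}|S_k|$ for every $k$. We call it the \emph{right guess}.

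\paragraph{Profiles and pools.}
A \emph{profile} $a$ consists of a string $a_F\in\zo^F$ and nonnegative integers $a_k$, one for each class, with $\sum_ka_k\le r+1$. It is a vector of dimension $d\le r/\eta+L$. A point with at most $r+1$ items, all in kept types, has a profile in the natural way.

For each class $k$, the algorithm draws a \emph{pool} of $r+1$ independent items $i_{k,0},\dots,i_{k,r}\sim\rho_k$. The pools are \emph{good} if each consists of distinct elements of its set $S_k$. This fails with probability $O(Lr^2\delta)<0.01$.

For $j=0,\dots,r$, let $x(a,j)$ be the point that equals $a_F$ on $F$ and whose items of class $k$ are $i_{k,j},\dots,i_{k,j+a_k-1}$, with indices taken modulo $r+1$. Call $a$ \emph{positive} if $f$ accepts all $r+1$ of these points, and \emph{negative} if it rejects them all. A profile may be neither.

A \emph{candidate} is a pair $(u,\theta)\in\mathbb R^{d+1}$ such that $u_k\ge0$ for every class $k$ and $u\cdot a>\theta$ for every profile with $r+1$ items. It defines the function $\mathbf 1[u\cdot a\le\theta]$ on profiles. The candidates form a convex set.

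\begin{mdframed}
\begin{center}\textbf{Algorithm 1}: A tester for sparse halfspaces\end{center}
\textbf{Input}: $n,N,\eps$, and access to $\MQ(f)$ and $\SAMP(f)$.
\begin{enumerate}
\item Preprocess as in Section~\ref{sec:pre}, and compute the estimates of Section~\ref{sec:types}. Reject if $\hat\mu_\bot>\eps/100$.
\item Find classes and groups by exhaustive search, and reject if either partition does not exist. Draw the pools, and reject if some pool repeats an item.
\item Let $\mathcal V$ contain one candidate for each function on profiles that a candidate defines. While $\mathcal V\ne\emptyset$, let $h$ be the function defined by a centerpoint of $\mathcal V$, and do the following.
\begin{enumerate}
\item Draw $\ell$ samples, and look for one that has a positive profile $a$ with $h(a)=0$.
\item If $h^{-1}(1)\neq\emptyset$, then for each guess draw $\ell$ profiles from $h^{-1}(1)$ with probabilities proportional to $\prod_k\hat n_k^{a_k}/a_k!$, and look for a negative one.
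\item If neither search succeeds, accept. Otherwise take a profile that was found, and remove from $\mathcal V$ every candidate that agrees with $h$ on it.
\end{enumerate}
\item Reject.
\end{enumerate}
\end{mdframed}

By Fact~\ref{fact:tools}(b), initially $\log|\mathcal V|=O((d+1)^2\log(r+2))$. By Fact~\ref{fact:tools}(c), each round that does not accept removes at least a $1/(d+2)$ fraction of $\mathcal V$. So there are at most $Y=O((d+1)^3\log(r+2))=\poly(1/\eta)$ rounds. We set $\ell=\lceil(100/\eps)\ln(1000Y)\rceil$. The total number of oracle calls is $\poly(1/\eta)\cdot R^{O(J)}$, as claimed.

\subsection{Halfspaces are accepted}

Let $f=\mathbf 1[w\cdot x\le\theta]$. We first show that swaps within a type rarely fail.

\begin{claim}\label{cl:swap}
With probability at least $0.99$ over the contexts, $\sum_t\mu_t(1-\alpha_{tt})\le\gamma/R$.
\end{claim}
\begin{proof}
The \emph{slack} of a set $C$ is $\theta-w\cdot C$. For an interval $I$, let $\nu(I)$ be the expected number of items $i$ of a sample $x$ such that the slack of $x\setminus\{i\}$ lies in $I$. Apply Fact~\ref{fact:tools}(a) to the slack at one uniformly random position $u\in[r]$ in each of the $m$ samples, using a dummy value if the sample has no $u$-th item. With probability $0.99$, every interval $I$ that contains the slack of no context has
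\[
\nu(I)=O(r(\log m)/m)=O(r\gamma/R^3).
\]

The type of an item is a non-increasing function of its weight. Hence the interval
\[
I_t=\Big[\min_{i\in T_t}w_i,\ \max_{i\in T_t}w_i\Big)
\]
contains the slack of no context. A swap of $i\in x\cap T_t$ with another item of $T_t$ can fail only if the slack of $x\setminus\{i\}$ lies in $I_t$.

Fix a set $C$ with fewer than $r$ items and with slack in $I_t$. The items $i\notin C$ with $C\cup\{i\}\in A$ include all items outside $C$ whose type exceeds $t$. Write $n_t=|T_t|$ and $n_{>t}=\sum_{t'>t}n_{t'}$. The fraction of these completions of $C$ that lie in $T_t$ is at most
\[
\frac{n_t}{n_t+\max(0,n_{>t}-r)}\le(r+1)\,\frac{n_t}{n_t+n_{>t}}.
\]
Summing over $C$ gives $\mu_t(1-\alpha_{tt})\le\nu(I_t)\,(r+1)\,n_t/(n_t+n_{>t})$. Finally, $\sum_tn_t/(n_t+n_{>t})\le1+\ln n$. So the total is $O(r^2\Lambda\gamma/R^3)\le\gamma/R$.
\end{proof}

Spent items contribute at most $4\eta rm\le1/R$ to $\mu_\bot$. Types with $\hat\mu_t<\zeta$ contribute at most $2\zeta(rm+1)\le4/R$. Any other type that is not kept has $1-\alpha_{tt}>\gamma/2$, so by Claim~\ref{cl:swap} these contribute at most $2/R$. Hence $\mu_\bot\le7/R\le\eps/200$, and Step~1 does not reject.

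The numbers $\ln d_t$ lie in an interval of length $\Lambda^*\le R$. Cut it into pieces of length $\beta/2$, and separately into pieces of length $\ln(1/(2\lambda))$. By Claim~\ref{cl:deg}(c), this gives classes and groups as required. So Step~2 does not reject if the pools are good.

Let $u$ agree with $w$ on $F$, and let $u_k>0$ be the average weight in the pool of class $k$. Each pool item of class $k$ occurs in exactly $a_k$ of the points $x(a,j)$, so
\[
u\cdot a=\frac1{r+1}\sum_{j=0}^rw\cdot x(a,j).
\]
Thus $(u,\theta)$ accepts every positive profile and rejects every negative one. Profiles with $r+1$ items are negative, so $(u,\theta)$ is a candidate. The member of $\mathcal V$ that defines the same function is never removed, and the algorithm accepts. The total failure probability is less than $1/3$.

\subsection{Far functions are rejected}

Let $f$ be $\eps/2$-far, and suppose that the algorithm has found classes and groups. Let $\Omega_a$ be the set of points with profile $a$ whose items all lie in $\bigcup_kS_k$, and let $\phi_a=|A\cap\Omega_a|/|\Omega_a|$. We show that $A$ is close to a union of sets $\Omega_a$.

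\begin{claim}\label{cl:union}
$\sum_a|\Omega_a|\,\phi_a(1-\phi_a)\le5r\beta|A|$.
\end{claim}
\begin{proof}
Fix $a$ with at most $r$ items; the other profiles have $\phi_a=0$. Let $x$ be uniform in $\Omega_a$, and let $x'$ be uniform among the points of $\Omega_a$ that share no item with $x$. Since $|S_k|\ge r^2/\beta$, this condition excludes at most a $\beta$ fraction of $\Omega_a$. Hence
\[
\Pr[x\in A,\ x'\notin A]\ge\phi_a(1-\phi_a-\beta).
\]

Move from $x$ to $x'$ one item at a time, class by class, matching and ordering the items of each class at random. By symmetry, each of the $a_k$ steps in class $k$ goes from a uniform $y\in\Omega_a$ to $y^{ii'}$, where $i$ is uniform in $y\cap S_k$ and $i'$ is uniform in $S_k\setminus y$. By \eqref{eq:class}, the law of $i'$ is pointwise at most $2\rho_k$. If $x\in A$ and $x'\notin A$, then some step leaves $A$. Therefore
\[
|\Omega_a|\Pr[x\in A,\ x'\notin A]\le2\sum_{y\in A\cap\Omega_a}\ \sum_k\ \sum_{i\in y\cap S_k}\ \Pr_{i'\sim\rho_k}\big[y^{ii'}\notin A\big].
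\]
Summed over $a$, the right side is at most
\[
2|A|\sum_k\sum_{t\in k}\mu_t\max_{t'\in k}(1-\alpha_{tt'})\le4r\beta|A|.
\]
Adding $\beta\sum_a|\Omega_a|\phi_a\le\beta|A|$ proves the claim.
\end{proof}

Condition on the pools being good. By \eqref{eq:class}, the law of each pool is within a factor $e^{O(r\beta)}$ of uniform on the tuples of distinct elements of $S_k$. A profile involves at most $r+1$ classes, so $x(a,j)$ equals any given point of $\Omega_a$ with probability at most $2/|\Omega_a|$. Hence
\[
\Pr[a\text{ is not positive}]\le2(r+1)(1-\phi_a),\qquad\Pr[a\text{ is not negative}]\le2(r+1)\phi_a.
\]
By Claim~\ref{cl:union}, the left side of the next inequality has expectation $O(r^2\beta)|A|$. So with probability at least $0.99$,
\begin{equation}\label{eq:mixed}
\sum_{a\text{ not positive}}|A\cap\Omega_a|\ +\sum_{a\text{ not negative}}|\Omega_a\setminus A|\ \le\ \frac{\eps}{100}|A|.
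\end{equation}

By the choice of $\ell$, with probability at least $0.99$ the following holds in every round: if one draw in Step~3(a), or one draw for the right guess in Step~3(b), has probability at least $\eps/100$ of succeeding, then that search succeeds.

Assume these events, and suppose that the algorithm accepts with function $h$. Define $g$ on $\zo^n$ by
\[
g^{-1}(1)=\bigcup_{a:\,h(a)=1}\Omega_a.
\]
This is a halfspace. Indeed, the centerpoint $(u,\theta)$ is a candidate. Use the weights $u$ on $F$, the weight $u_k$ on $S_k$, and a huge weight on every other item. Points with more than $r$ items are rejected because $(u,\theta)$ is a candidate.

We now count the points where $f$ and $g$ differ.
\begin{itemize}
\item At most $(\mu_\bot+r\delta)|A|\le(3\eps/100)|A|$ points of $A$ lie in no $\Omega_a$.
\item At most $(\eps/100)|A|$ points of $A$ have a positive profile that $h$ rejects, by Step~3(a).
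\item For the right guess, $\prod_k\hat n_k^{a_k}/a_k!=e^{\pm O(r\beta)}|\Omega_a|$. So by Step~3(b), at most $(\eps/50)|g^{-1}(1)|$ points accepted by $g$ have a negative profile.
\item Every other disagreement is counted in \eqref{eq:mixed}.
\end{itemize}
The number $\Delta$ of disagreements thus satisfies
\[
\Delta\le\frac{\eps}{20}|A|+\frac{\eps}{50}\big(|A|+\Delta\big).
\]
So $\Delta<(\eps/2)|A|$, which contradicts the farness of $f$. The failure probabilities add up to less than $1/3$, and Theorem~\ref{thm:upper} follows.\qed

\end{document}
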